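\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\bp}{\mathbf p}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\HM}{\mathsf{HM}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\dist}{\operatorname{dist}}

\title{Null-finite sets in non-Abelian groups and a Steinhaus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banakh and Jab\l o\'nska proved that null-finite Borel sets in complete metric Abelian groups are Haar-null and Haar-meager. We remove commutativity from this theorem and weaken its hypothesis to a necessary and sufficient one. A universally measurable set $A$ in a completely metrizable group is Haar-null if and only if there are probability measures $\nu_n$ concentrating at the identity such that $\limsup_n\nu_n(gAh)<1$ for all $g,h$. Haar-meager sets have a parallel description. In particular, a Borel set $A$ is Haar-null and Haar-meager if, for some sequence $x_n\to e$, all the sets $\{n:gx_nh\in A\}$ have upper density less than $1$. The Haar-null conclusion holds in all \v Cech-complete groups, while the Haar-meager one fails in a non-metrizable locally compact group. The same method answers two problems of Banakh and Jab\l o\'nska on the $\sigma$-ideal generated by null-finite sets. It also shows that $A^4$ is a neighborhood of the identity for every symmetric universally measurable set $A$ in a Polish group which is not left Haar-null. The exponent $4$ is optimal, and its existence answers a question of Rosendal.
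\end{abstract}
\maketitle

\section*{Introduction}

In 1972 Christensen \cite{Ch} introduced Haar-null sets in Abelian Polish groups and extended the Steinhaus theorem to them: if a universally measurable set $A$ is not Haar-null, then $A-A$ is a neighborhood of zero. Their category counterparts, the Haar-meager sets, are due to Darji \cite{Darji}. Both notions were carried over to non-Abelian groups, in \cite{My} and \cite{DRVV}, by asking that all two-sided translates $gAh$ be small; see the survey \cite{EN}.

Banakh and Jab\l o\'nska \cite{BJ} found a combinatorial condition which forces both kinds of smallness. They called a set $A$ in an Abelian group {\em null-finite} if there is a sequence $x_n\to0$ such that for each $x$ only finitely many of the points $x+x_n$ lie in $A$. Their main theorem says that null-finite Borel sets in complete metric Abelian groups are Haar-null and Haar-meager. With it they solved a problem of Baron and Ger on additive and mid-point convex functions. Null-finite sets were studied further in \cite{BGJS} and \cite{Kwela}, again in Abelian groups.

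The measure half of this theorem rests, as does Christensen's theorem, on a probability measure which is almost invariant under small translations. A substitute for it exists in the Polish groups which are amenable at $1$ in the sense of Solecki \cite{Sol}, and for these groups a related one-sided result was obtained by Bingham and Ostaszewski \cite[Theorem 3]{BO}. In general the method breaks down: Solecki \cite{Sol} found a Polish group with a universally measurable set $A$ which is not left Haar-null although $A^{-1}A$ is not a neighborhood of the identity $e$.

Some Steinhaus-like statements are known in all Polish groups. Dodos \cite{Dodos} showed that $A^{-1}AA^{-1}A$ is a neighborhood of $e$ if $A$ is {\em analytic} and not left Haar-null. Rosendal \cite{R10} showed that if a symmetric universally measurable set $A\ni e$ covers the group by countably many left translates, then $A^k$ is a neighborhood of $e$ for some $k$ depending on $A$. This leaves two questions, of which the second was raised in \cite{R10}.
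\smallskip

\noindent{\bf Problem.} {\em Does the theorem of Banakh and Jab\l o\'nska hold in non-Abelian groups? Can the exponent $k$ in Rosendal's theorem be chosen independently of $A$?}
\smallskip

We answer both questions affirmatively. The idea is to give up invariance under translations and to insert a small element at a random place {\em inside} a randomly shuffled product. This hardly changes the distribution of the product, whatever the group is.

In Section~\ref{s:def} we define null-finite sets in arbitrary groups and show that the definition has to be two-sided. The shuffled products are constructed in Section~\ref{s:shuffle}. In Section~\ref{s:null} we prove the main result (Theorems~\ref{t:density} and~\ref{t:charN}): a universally measurable set $A$ in a completely metrizable group is Haar-null if and only if there are probability measures $\nu_n$ concentrating at $e$ with
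$$\limsup_{n\to\infty}\nu_n(gAh)<1\quad\text{for all }g,h.$$
The ``if'' part holds in all \v Cech-complete groups, and null-finite sets satisfy the condition with Dirac measures $\nu_n$. In Section~\ref{s:meager} we characterize Haar-meager sets in a similar way and show that metrizability cannot be dropped there. In Section~\ref{s:ideal} we exhibit a closed set in a compact Abelian group to which our results apply but which is not covered by countably many Borel null-finite sets. This answers Problems 12.3 and 12.4 of \cite{BJ}. In Section~\ref{s:Steinhaus} we prove the Steinhaus theorem with the optimal exponent $4$. Section~\ref{s:sub} contains a non-commutative answer to the Baron--Ger problem for additive functions, and Section~\ref{s:prob} lists some questions left open.

\section{Preliminaries}

{\em Topological groups are Hausdorff and need not be Abelian or separable.} A group $X$ is {\em \v Cech-complete} if it is a $G_\delta$-set in some compactification. Completely metrizable groups and locally compact groups are \v Cech-complete. A {\em null-sequence} is a sequence converging to $e$. The {\em upper density} of a set $I\subset\w$ is $\limsup_n\frac1n|\{i\in I:i<n\}|$.

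We use the Tube Lemma in the following form. If $T$ is compact, $q:T\times X^N\to X$ is continuous and an open set $O$ contains $q(T\times\{e\}^N)$, then $q(T\times V^N)\subset O$ for some open neighborhood $V$ of $e$.

Let $P(X)$ be the set of Radon probability measures on $X$. Products of measures are Radon products, and $*$ denotes convolution. For $\mu,\nu\in P(X)$ put $\dist(\mu,\nu):=\sup_B|\mu(B)-\nu(B)|$, where $B$ runs over Borel sets. By regularity, this is also the supremum of $|\int\varphi\,d\mu-\int\varphi\,d\nu|$ over continuous functions $\varphi:X\to[0,1]$. We call $(\nu_n)_{n\in\w}\subset P(X)$ a {\em null-sequence of measures} if $\nu_n(U)\to1$ for every open set $U\ni e$.

A set $A\subset X$ is {\em universally measurable} if it is measurable for every $\mu\in P(X)$. Such a set is
\begin{itemize}
\item {\em Haar-null} if some $\mu\in P(X)$ vanishes on all sets $gAh$, $g,h\in X$;
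\item {\em left} (resp. {\em right}) {\em Haar-null} if some $\mu\in P(X)$ vanishes on all sets $gA$ (resp. $Ag$), $g\in X$.
\end{itemize}
Following \cite{BJ}, we call $A$ a {\em uBP-set} if $f^{-1}(A)$ has the Baire property for every continuous map $f:K\to X$ on a compact metrizable space $K$. A uBP-set $A$ is {\em Haar-meager} if for some such map, with $K\ne\emptyset$, all sets $f^{-1}(gAh)$ are meager in $K$. Borel sets are universally measurable uBP-sets.

\section{Null-finite sets in non-Abelian groups}\label{s:def}

\begin{definition}
A subset $A$ of a topological group $X$ is {\em null-finite} if $X$ contains a null-sequence $(x_n)_{n\in\w}$ such that $\{n\in\w:gx_nh\in A\}$ is finite for all $g,h\in X$.
\end{definition}

For Abelian groups this is the definition from \cite{BJ}. One-sided translates would not suffice, even if both sides are tested.

\begin{example}\label{ex:side}
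Let $F_2$ be the discrete free group on the generators $a,b$. The Polish group $X=F_2^\w$ contains a null-sequence $(x_n)_{n\in\w}$ and a closed set $A$, neither Haar-null nor Haar-meager, such that for every $g\in X$ each of the sets $\{n:gx_n\in A\}$ and $\{n:x_ng\in A\}$ has at most one element.
\end{example}

\begin{proof}
Let $E$ be the set of reduced words which begin and end with $a$, and let $A:=E^\w$. Put $x_n(n):=b$ and $x_n(i):=e$ for $i\ne n$. If $gx_n,gx_m\in A$ with $n\ne m$, then both $g(n)b$ and $g(n)$ belong to $E$, which is impossible. The other side is symmetric.

For each finite $\Phi\subset F_2$ we have $a^k\Phi a^k\subset E$ for all large $k$. So every compact subset of $X$ lies in a two-sided translate of $A$, and $A$ is neither Haar-null nor Haar-meager.
\end{proof}

\section{Shuffling measures on \v Cech-complete groups}\label{s:shuffle}

In this section we construct a random pair $(l,r)$ such that the distribution of $lr$ hardly changes when a small factor is inserted between $l$ and $r$.

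For $\rho\in P(X\times X)$ and $\sigma\in P(X)$ let $\rho[\sigma]$ be the image of $\rho\otimes\sigma$ under the map $((l,r),z)\mapsto lzr$. Thus
$$\rho[\sigma](B)=\int\sigma(l^{-1}Br^{-1})\,d\rho(l,r),$$
and $\rho[\delta_e]$ is the distribution of $lr$.

Given compact sets $S_0,S_1,\ldots\subset X$ containing $e$, let $W_m$ be the set of all products, in any order, of $2^0$ elements of $S_0$, $2^1$ elements of $S_1$, \dots, and $2^m$ elements of $S_m$. Repetitions are allowed, and $W_{-1}:=\{e\}$. The sets $W_m$ are compact and increase with $m$. We call the closure of $\bigcup_mW_m$ the {\em hull} of the sequence $(S_k)_{k\in\w}$.

\begin{lemma}\label{l:hull}
For every null-sequence of measures $(\nu_n)_{n\in\w}$ on a \v Cech-complete group $X$ there are numbers $n_0<n_1<\cdots$ and compact sets $S_k\ni e$ such that $\nu_{n_k}(S_k)>1-2^{-k}$ for all $k$ and the hull of $(S_k)_{k\in\w}$ is compact.
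\end{lemma}

\begin{proof}
Write $X=\bigcap_mO_m$, where the sets $O_m$ are open in a compactification $bX$. By induction we choose $n_m$, $S_m$ and open sets $U_m\subset bX$ such that
$$\overline{U_m}\subset O_m\quad\text{and}\quad W_m\subset U_0\cap\dots\cap U_m.$$
At step $m$, first choose $U_m$ with $W_{m-1}\subset U_m\subset\overline{U_m}\subset O_m$. There are finitely many orders of the factors in the definition of $W_m$. For each of them, replacing the factors from $S_m$ by $e$ gives a point of $W_{m-1}$. By the Tube Lemma there is an open set $V\ni e$ in $X$ such that $W_m\subset U_0\cap\dots\cap U_m$ whenever $S_m\subset V$. Take $n_m$ larger than the previous numbers with $\nu_{n_m}(V)>1-2^{-m}$, and then a compact set $S_m\subset V$ containing $e$ with $\nu_{n_m}(S_m)>1-2^{-m}$.

The union $\bigcup_mW_m$ lies in every $U_k$. Hence its closure in $bX$ lies in $\bigcap_kO_k=X$.
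\end{proof}

The next lemma is the heart of the paper. Averaging over a box of exponents goes back to Christensen and is also used in \cite{BJ}. Averaging over all orders of the factors is what replaces commutativity.

\begin{lemma}\label{l:shuffle}
Let $S_k\ni e$, $k\in\w$, be compact subsets of a topological group $X$ with compact hull $C$, and let $\sigma_k\in P(X)$ satisfy $\sigma_k(S_k)=1$. Then there is $\rho\in P(X\times X)$, concentrated on the compact set $Z:=\{(l,r)\in C\times C:lr\in C\}$, such that
$$\dist(\rho[\sigma_k],\rho[\delta_e])\le2^{-k}\quad\text{for all }k\in\w.$$
\end{lemma}

\begin{proof}
Fix $m\in\w$. For a word $w=k_1\dots k_N$ in the alphabet $\{0,\dots,m\}$ put $\sigma_w:=\sigma_{k_1}*\dots*\sigma_{k_N}$; for the empty word put $\sigma_w:=\delta_e$. The {\em type} of $w$ is the vector $\bp=(p_0,\dots,p_m)$, where $p_k$ is the number of occurrences of $k$ in $w$. Let
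\begin{itemize}
\item $\tau_\bp$ be the arithmetic mean of the measures $\sigma_w$ over all words $w$ of type $\bp$;
\item $\rho_\bp$ be the arithmetic mean of the measures $\sigma_u\otimes\sigma_v$ over all pairs of words $(u,v)$ such that $uv$ has type $\bp$.
\end{itemize}
Denote the $k$-th unit vector by $\mathbf 1_k$. Each word of type $\bp$ can be written as $uv$ in exactly $1+\sum_ip_i$ ways. Each word of type $\bp+\mathbf 1_k$ can be written as $ukv$ in exactly $p_k+1$ ways. These numbers do not depend on the word, and $(\sigma_u\otimes\sigma_v)[\sigma]=\sigma_u*\sigma*\sigma_v$. Therefore
$$\rho_\bp[\delta_e]=\tau_\bp\quad\text{and}\quad\rho_\bp[\sigma_k]=\tau_{\bp+\mathbf 1_k}\quad\text{for }k\le m.$$

Let $\rho^m$ be the mean of the measures $\rho_\bp$ over the box $Q:=\prod_{k\le m}\{0,\dots,2^k-1\}$. It is concentrated on $Z$. The measures $\rho^m[\delta_e]$ and $\rho^m[\sigma_k]$ are the means of $\tau_\bp$ over $Q$ and over $Q+\mathbf 1_k$, respectively. These two boxes have $(1-2^{-k})|Q|$ common points, so
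\begin{equation}\label{eq:box}
\dist(\rho^m[\sigma_k],\rho^m[\delta_e])\le2^{-k}\quad\text{for }k\le m.
\end{equation}

Now let $\rho$ be a cluster point of $(\rho^m)_{m\in\w}$ in the weak$^*$ compact space $P(Z)$. For any $k$ and any continuous $\varphi:X\to[0,1]$, the function
$$\psi(l,r):=\int_{S_k}\varphi(lzr)\,d\sigma_k(z)-\varphi(lr)$$
is continuous on $Z$. By \eqref{eq:box}, $|\int\psi\,d\rho^m|\le2^{-k}$ for all $m\ge k$. Hence $|\int\psi\,d\rho|\le2^{-k}$, as required.
\end{proof}

\begin{proposition}\label{p:key}
For every null-sequence of measures $(\nu_n)_{n\in\w}$ on a \v Cech-complete group $X$ there are a subsequence $(\nu_{n_k})_{k\in\w}$ and a measure $\rho\in P(X\times X)$ such that for every compact set $K\subset X$
$$\lim_{k\to\infty}\int_{\{(l,r):\,lr\in K\}}\big(1-\nu_{n_k}(l^{-1}Kr^{-1})\big)\,d\rho(l,r)=0.$$
\end{proposition}

\begin{proof}
Take $n_k$ and $S_k$ from Lemma~\ref{l:hull}, and let $\sigma_k$ be the normalized restriction of $\nu_{n_k}$ to $S_k$. Then $\dist(\sigma_k,\nu_{n_k})\le2^{-k}$. So $(\sigma_k)_{k\in\w}$ is a null-sequence of measures, and it is enough to prove the assertion with $\sigma_k$ in place of $\nu_{n_k}$. Take $\rho$ and $Z$ from Lemma~\ref{l:shuffle}.

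Given a compact set $K$ and $\e>0$, choose an open set $O\supset K$ with $\rho[\delta_e](O\setminus K)<\e$. The set $T:=\{(l,r)\in Z:lr\in K\}$ is compact, so there is an open set $V\ni e$ with $lVr\subset O$ for all $(l,r)\in T$. For these pairs
$$1-\sigma_k(l^{-1}Kr^{-1})\le\sigma_k(X\setminus V)+\sigma_k\big(l^{-1}(O\setminus K)r^{-1}\big).$$
Hence the integral of the left-hand side over $T$ is at most
$$\sigma_k(X\setminus V)+\rho[\sigma_k](O\setminus K)\le\sigma_k(X\setminus V)+\e+2^{-k},$$
which tends to $\e$ as $k\to\infty$.
\end{proof}

\section{Null-finite sets in \v Cech-complete groups are Haar-null}\label{s:null}

The following theorem can be read as a Lebesgue density theorem for sets which are not Haar-null.

\begin{theorem}\label{t:density}
Let $A$ be a universally measurable subset of a \v Cech-complete group $X$. If $A$ is not Haar-null, then for every null-sequence of measures $(\nu_n)_{n\in\w}$ there are $g,h\in X$ with $\limsup_n\nu_n(gAh)=1$.
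\end{theorem}

\begin{proof}
Take $(n_k)_{k\in\w}$ and $\rho$ from Proposition~\ref{p:key}. Since $A$ is not Haar-null, some translate $sAt$ has positive $\rho[\delta_e]$-measure, and so it contains a compact set $K$ of positive measure. This means that the set $\{(l,r):lr\in K\}$ has positive $\rho$-measure. By Proposition~\ref{p:key} and Fatou's Lemma, almost every pair $(l,r)$ in this set satisfies $\limsup_k\nu_{n_k}(l^{-1}Kr^{-1})=1$. For such a pair put $g:=l^{-1}s$ and $h:=tr^{-1}$.
\end{proof}

\begin{corollary}\label{c:null}
Let $A$ be a universally measurable subset of a \v Cech-complete group $X$. Assume that for some null-sequence $(x_n)_{n\in\w}$ all the sets $\{n:gx_nh\in A\}$, $g,h\in X$, have upper density less than $1$. Then $A$ is Haar-null. In particular, this holds if $A$ is null-finite.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:density} to the measures $\nu_n:=\frac1{n+1}\sum_{i\le n}\delta_{x_i}$.
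\end{proof}

In metrizable groups Theorem~\ref{t:density} can be reversed.

\begin{theorem}\label{t:charN}
For a universally measurable subset $A$ of a completely metrizable group $X$ the following are equivalent:
\begin{enumerate}
\item $A$ is Haar-null;
\item there is a null-sequence of measures $(\nu_n)_{n\in\w}$ with $\limsup_n\nu_n(gAh)<1$ for all $g,h\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:density} gives $(2)\Rightarrow(1)$. Conversely, let $\mu\in P(X)$ vanish on all sets $gAh$. After a translation we may assume that $e$ belongs to the support of $\mu$. The normalized restrictions $\nu_n$ of $\mu$ to the balls of radius $2^{-n}$ around $e$ form a null-sequence of measures, and $\nu_n(gAh)=0$ for all $n,g,h$.
\end{proof}

\begin{remark}
Theorem~\ref{t:charN} is related to a criterion of Matou\v skov\'a \cite{Mat} (see also \cite{EN}), in which the measures have to be small {\em uniformly} over all translates. That criterion does not apply directly to the Dirac measures coming from a null-finite set, since $\sup_{g,h}\delta_x(gAh)=1$ for $A\ne\emptyset$.
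\end{remark}

\begin{remark}\label{r:BD}
The upper limit in Theorem~\ref{t:density} cannot be replaced by the lower limit. Indeed, Borwein and Ditor \cite{BD} constructed a set $E\subset\IR$ of positive measure and a null-sequence $(x_n)_{n\in\w}$ such that, for each $x$, we have $x+x_n\notin E$ for infinitely many $n$. Some completeness is needed too: a singleton in the group of rationals is null-finite and not Haar-null.
\end{remark}

\section{Null-finite sets in completely metrizable groups are Haar-meager}\label{s:meager}

The category argument of \cite[Theorem 5.1]{BJ} varies one factor of an infinite product. With two-sided translates it needs no commutativity, and we isolate it as a lemma.

\begin{lemma}\label{l:KU}
Let $\varphi_m:L_m\to X$, $m\in\w$, be continuous maps from non-empty compact metrizable spaces to a topological group. Assume that the formula $f(z):=\lim_m\varphi_0(z_0)\cdots\varphi_m(z_m)$ defines a continuous map $f:\prod_mL_m\to X$. If $A\subset X$ is a uBP-set and $f^{-1}(A)$ is not meager, then $\varphi_m^{-1}(gAh)$ is comeager in $L_m$ for some $m\in\w$ and $g,h\in X$.
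\end{lemma}

\begin{proof}
The set $f^{-1}(A)$ is comeager in a non-empty open set of the form $U\times\prod_{i\ge m}L_i$. By the Kuratowski--Ulam Theorem \cite[8.41]{Ke}, the coordinates $z_i$, $i\ne m$, can be fixed so that $f(z)\in A$ for comeager many $z_m\in L_m$. With these coordinates fixed, $f(z)=l\varphi_m(z_m)r$ for some $l,r\in X$ independent of $z_m$. Put $g:=l^{-1}$ and $h:=r^{-1}$.
\end{proof}

By a {\em null-sequence of maps} we mean a sequence of continuous maps $f_n:K_n\to X$ on non-empty compact metrizable spaces such that every neighborhood of $e$ contains $f_n(K_n)$ for all large $n$.

\begin{theorem}\label{t:charM}
For a uBP-set $A$ in a completely metrizable group $X$ the following are equivalent:
\begin{enumerate}
\item $A$ is Haar-meager;
\item there is a null-sequence of maps $f_n:K_n\to X$ such that, for all $g,h\in X$, the set $f_n^{-1}(gAh)$ is not comeager in $K_n$ for infinitely many $n$.
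\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $f:K\to X$ witness that $A$ is Haar-meager. After a translation, $f(p)=e$ for some $p\in K$. Let $K_n$ be the closure of the open ball of radius $2^{-n}$ around $p$, and let $f_n:=f|K_n$. Then each set $f_n^{-1}(gAh)$ is meager in $K_n$.
\smallskip

$(2)\Rightarrow(1)$. Fix a complete compatible metric $d$ on $X$. We choose numbers $j_m$ by induction. Let $L_m$ be the one-point compactification of the topological sum of the spaces $K_n$, $n\ge j_m$. Let $\varphi_m:L_m\to X$ be the continuous map which equals $f_n$ on $K_n$ and sends $\infty$ to $e$. Since the set $\varphi_0(L_0)\cdots\varphi_{m-1}(L_{m-1})$ is compact, we can take $j_m$ so large that $d(y,yv)\le2^{-m}$ for all $y$ in this set and all $v\in\varphi_m(L_m)$. Then the products in Lemma~\ref{l:KU} converge uniformly to a continuous map $f$.

If the preimage under $f$ of some two-sided translate of $A$ were not meager, Lemma~\ref{l:KU} would give $m,g,h$ such that $\varphi_m^{-1}(gAh)$ is comeager in $L_m$. Then $f_n^{-1}(gAh)$ would be comeager in $K_n$ for all $n\ge j_m$, contrary to (2).
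\end{proof}

Taking singletons for the spaces $K_n$ and using Corollary~\ref{c:null}, we obtain the announced extension of the theorem of Banakh and Jab\l o\'nska.

\begin{corollary}\label{c:main}
Let $A$ be a Borel set in a completely metrizable group $X$. If for some null-sequence $(x_n)_{n\in\w}$ all the sets $\{n:gx_nh\in A\}$, $g,h\in X$, have upper density less than $1$, then $A$ is Haar-null and Haar-meager.
\end{corollary}

For the Haar-meager conclusion it is enough that these sets have infinite complements. By Remark~\ref{r:BD}, this is not enough for the Haar-null conclusion.

The witness of a Haar-meager set cannot always be taken injective \cite{ENPV}. For null-finite sets it can.

\begin{theorem}
For every non-empty null-finite uBP-set $A$ in a completely metrizable group $X$ there is a Cantor set $C\subset X$ such that $C\cap gAh$ is meager in $C$ for all $g,h\in X$.
\end{theorem}

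\begin{proof}
Let $(x_n)_{n\in\w}$ witness that $A$ is null-finite. As $A\ne\emptyset$, we have $x_n\ne e$ for all large $n$. Fix a complete compatible metric $d$ and a partition of $\w$ into infinite sets $I_m$, $m\in\w$. Order $\w$ so that $I_0\prec I_1\prec\cdots$ and each $I_m$ keeps its usual order.

We choose a subsequence $(y_k)_{k\in\w}$ of $(x_n)_{n\in\w}$ with $y_k\ne e$. For a finite set $F\subset\w$ let $w(F)$ be the product of the elements $y_k$, $k\in F$, in the order $\prec$. Let $\alpha_k$ and $\beta_k$ be the minimum and the maximum of $d(w(F),w(F\cup\{k\}))$ over $F\subset\{0,\dots,k-1\}$. Then $\alpha_k>0$, and $y_{k+1}$ can be chosen so close to $e$ that $\beta_{k+1}\le\alpha_k/4$. This gives $\sum_{i>k}\beta_i\le\alpha_k/3$. Consequently,
$$\Phi(S):=\lim_kw(S\cap\{0,\dots,k\})$$
defines a continuous map on the Cantor cube of subsets of $\w$. It is injective: if $S$ and $S'$ first differ at $k$, then $d(\Phi(S),\Phi(S'))\ge\alpha_k/3$.

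Let $L_m:=I_m\cup\{\infty\}$ be the one-point compactification of $I_m$, and put $\varphi_m(k):=y_k$ and $\varphi_m(\infty):=e$. The map $f(z):=\Phi(\{z_m:m\in\w\}\setminus\{\infty\})$ is an embedding of the Cantor set $\prod_mL_m$ into $X$. By the continuity of $\Phi$, it has the form required in Lemma~\ref{l:KU}. Each set $\varphi_m^{-1}(gAh)$ is finite and hence not comeager in $L_m$. So the image $C$ of $f$ is as required.
\end{proof}

Unlike Corollary~\ref{c:null}, the results of this section do not extend to \v Cech-complete groups. The sets $A(M,N)$ below are modeled on \cite[Example 7.2]{BJ}.

\begin{example}
Some locally compact Abelian group contains a null-finite Borel set which is not Haar-meager.
\end{example}

\begin{proof}
Let $c_0$ be the set of real null-sequences and $H:=(\IR/\IZ)^{c_0}$. The points $x_n:=(t_n+\IZ)_{t\in c_0}$ form a null-sequence in $H$. For no sequence $n_0<n_1<\cdots$ do the sums $x_{n_j}+\dots+x_{n_k}$ tend to zero as $k\ge j\to\infty$. To see this, look at a coordinate $t$ with $t_{n_k}=\frac1{k+1}$.

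For a closed set $M\subset H$ and $N\in\w$ put $A(M,N):=M\setminus\bigcup_{n\ge N}(M+x_n)$. For each $x\in H$ the set $\{n:x+x_n\in A(M,N)\}$ is finite: if $x\notin M$, because $M$ is closed, and if $x\in M$, by definition. Enumerate all pairs $(M,N)$ as $(M_d,N_d)$, where $d$ runs over a sufficiently large discrete Abelian group $D$. The set
$$A:=\bigcup_{d\in D}\{d\}\times A(M_d,N_d)$$
is null-finite in $D\times H$. It is Borel, being the difference of a closed set and an $F_\sigma$-set.

Suppose that a map $f$ on a compact metric space $K$ witnesses that $A$ is Haar-meager. Passing to a clopen subset of $K$, we may assume that $f=(d_0,\varphi)$ with $d_0$ constant. Then all the sets $\varphi^{-1}(A(M,N))$ are meager. Given $N\in\w$ and a non-empty open $U\subset K$, apply this to $M=\varphi(\overline U)$. By the Baire Theorem, $U$ meets the interior of $\varphi^{-1}(M+x_n)$ for some $n\ge N$. So we can construct numbers $n_0<n_1<\cdots$ and decreasing non-empty open sets $U_k$, with diameters tending to zero, such that
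$$\varphi(\overline{U_{k+1}})-x_{n_k}\subset\varphi(\overline{U_k}).$$
For $p\in\bigcap_k\overline{U_k}$ we get $\varphi(p)-(x_{n_j}+\dots+x_{n_k})\in\varphi(\overline{U_j})$ whenever $k\ge j$. By the continuity of $\varphi$ at $p$, these sums tend to zero, a contradiction.
\end{proof}

\section{The $\sigma$-ideal generated by null-finite sets misses a closed Haar-null set}\label{s:ideal}

Let $\sigma\NF_X$ be the $\sigma$-ideal generated by the Borel null-finite sets in a Polish group $X$. Problem 12.3 of \cite{BJ} asks whether it contains all closed Haar-null sets, and whether it equals the ideal $\HN_X\cap\HM_X$ of sets which are Haar-null and Haar-meager. Problem 12.4 asks whether it contains the set $A$ below. Covers by {\em closed} null-finite sets were excluded in \cite[Example 7.1]{BJ} and, for a set on the real line, in \cite{Kwela}.

All three answers are negative. The idea of translating a thin compact set into $A$ is borrowed from \cite{ES}.

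\begin{theorem}\label{t:ideal}
Let $X:=\prod_{i\ge2}\IZ/i\IZ$ and $A:=\{x\in X:x(i)\ne0\text{ for all }i\}$.
\begin{enumerate}
\item There is a null-sequence $(x_n)_{n\in\w}$ such that $\{n:x+x_n\in A\}$ has density zero for every $x\in X$. In particular, the closed set $A$ is Haar-null and Haar-meager.
\item The set $A$ is not covered by countably many universally measurable null-finite sets.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For $k\ge2$ let $H_k$ be the finite subgroup of elements supported on $\{k,\dots,k^2\}$. For every $x\in X$ the proportion of $y\in H_k$ with $x+y\in A$ is at most $\prod_{i=k}^{k^2}(1-\frac1i)<\frac1k$. Form a sequence by listing $H_2,H_3,\dots$ in turn, repeating the whole list of $H_k$ exactly $k|H_{k+1}|$ times. This is a null-sequence. A long initial segment of it consists of complete lists and one incomplete list of negligible relative length. So all the densities are zero, and Corollary~\ref{c:main} applies.
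\smallskip

2. Suppose that $A\subset\bigcup_{j\in\w}A_j$, where $A_j$ is universally measurable and null-finite with a witness $(x^j_n)_{n\in\w}$. Fix a function $j:\w\to\w$ which takes each value infinitely often. Put $c_m:=\prod_{k\le m}(2^k+1)$ and $c_{-1}:=1$. Choose $n_0<n_1<\cdots$ such that $y_k:=x^{j(k)}_{n_k}$ vanishes at all coordinates $i\le c_k$. Let $C$ be the hull of the sets $S_k:=\{0,y_k\}$.

Given $i\ge2$, find $m\ge-1$ with $c_m<i\le c_{m+1}$. Then $y_k(i)=0$ for $k>m$, so the $i$-th projection of $C$ has at most $|W_m|\le c_m<i$ elements. Hence there is $a\in X$ with $a+C\subset A$.

Apply Lemma~\ref{l:shuffle} to $\sigma_k:=\delta_{y_k}$ and put $\mu:=\rho[\delta_0]$. Since $\mu(C)=1$, some set $A_s-a$ contains a compact set $K$ with $\mu(K)>0$. The sets $R_k:=\{(l,r):l+y_k+r\in K\}$ satisfy $\rho(R_k)\ge\mu(K)-2^{-k}$. Therefore some pair $(l,r)$ belongs to $R_k$ for infinitely many $k$ with $j(k)=s$. Then $(a+l+r)+x^s_n\in A_s$ for infinitely many $n$, a contradiction.
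\end{proof}

Thus, even in compact Abelian groups, Corollary~\ref{c:main} applies to sets which are out of reach of the theorem in \cite{BJ} and of countable unions.

\section{A Steinhaus theorem for all completely metrizable groups}\label{s:Steinhaus}

\begin{theorem}\label{t:Steinhaus}
Let $A,B$ be universally measurable subsets of a completely metrizable group $X$. If $A$ is not left Haar-null and $B$ is not right Haar-null, then $A^{-1}BB^{-1}A$ is a neighborhood of $e$.
\end{theorem}

\begin{proof}
Otherwise some null-sequence $(x_n)_{n\in\w}$ avoids $A^{-1}BB^{-1}A$. Apply Proposition~\ref{p:key} to $\nu_n:=\delta_{x_n}$. Since $A$ is not left Haar-null, there are $g\in X$ and a compact set $L\subset gA$ with $\rho(L\times X)>0$. Consider the distribution of $g^{-1}lr$ under the normalized restriction of $\rho$ to $L\times X$. Since $B$ is not right Haar-null, this distribution gives positive measure to some set $Bh$. So there is a compact set $K\subset gBh$ such that
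$$T:=\{(l,r):l\in L,\ lr\in K\}$$
has positive $\rho$-measure.

By Proposition~\ref{p:key}, the measure of $\{(l,r)\in T:lx_{n_k}r\notin K\}$ tends to zero. Hence $lx_nr\in K$ for some $n$ and some $(l,r)\in T$. Then
$$x_n=l^{-1}(lx_nr)(lr)^{-1}l\in(gA)^{-1}(gBh)(gBh)^{-1}(gA)=A^{-1}BB^{-1}A,$$
a contradiction.
\end{proof}

Taking $B=A^{-1}$, we answer Rosendal's question.

\begin{corollary}\label{c:four}
Let $A$ be a universally measurable subset of a completely metrizable group $X$. If $A$ is not left Haar-null (in particular, if countably many left translates of $A$ cover $X$), then $A^{-1}A^{-1}AA$ is a neighborhood of $e$. If $A$ is also symmetric, then $A^4$ is a neighborhood of $e$.
\end{corollary}

\begin{remark}
As pointed out in \cite{R10}, a uniform exponent implies that every universally measurable homomorphism $\pi$ between Polish groups is continuous: apply Corollary~\ref{c:four} to $A=\pi^{-1}(V)$ for symmetric open sets $V\ni e$. This continuity theorem, which solved Christensen's problem, was proved by Rosendal \cite{R19} in a different way and was extended to \v Cech-complete groups by Banakh \cite{Ban}. Only the proof is new here.
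\end{remark}

The exponent $4$ cannot be lowered.

\begin{example}
Some Polish group contains a symmetric universally measurable set $A\ni e$ which is not left Haar-null and for which $A^3$ is not a neighborhood of $e$. Under the Continuum Hypothesis there is such a set whose countably many left translates cover the group.
\end{example}

\begin{proof}
Let $D$ be a non-empty universally measurable set in a Polish group $G$ such that $DD^{-1}\cup D^{-1}D$ is not a neighborhood of $e$. In $G\times\IZ$ consider the symmetric set
$$A:=(D\times\{1\})\cup(D^{-1}\times\{-1\})\cup\{(e,0)\}.$$
Then $A^3\cap(G\times\{0\})=(DD^{-1}\cup D^{-1}D)\times\{0\}$, so $A^3$ is not a neighborhood of the identity. If $D$ is not left Haar-null, or covers $G$ by countably many left translates, then $A$ has the same property in $G\times\IZ$. It remains to find $D$ in each case.
\smallskip

1. By Solecki's result \cite{Sol} quoted in the Introduction, there are a Polish group $G_1$, a universally measurable set $D_1\subset G_1$ which is not left Haar-null, and a null-sequence $(y_n)_{n\in\w}$ avoiding $D_1^{-1}D_1$. Let $D_2\subset F_2^\w$ consist of the points all of whose coordinates begin with the letter $a$. The null-sequence $(x_n)_{n\in\w}$ from Example~\ref{ex:side} avoids $D_2D_2^{-1}$. Every compact subset of $F_2^\w$ lies in a left translate of $D_2$. Hence $D:=D_1\times D_2$ is not left Haar-null in $G_1\times F_2^\w$, and the points $(y_n,x_n)$ avoid $DD^{-1}\cup D^{-1}D$.
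\smallskip

2. By a theorem of Mokobodzki \cite{Meyer}, the Continuum Hypothesis gives a finitely additive probability measure $\mathfrak m$ on all subsets of $\w$ which vanishes on finite sets and is universally measurable as a function on $2^\w$. Let $F$ be the discrete free group on the generators $a_n$, $n\in\w$. Define a null-sequence in $F^\w$ by $x_n(i):=e$ for $i<n$ and $x_n(i):=a_n$ for $i\ge n$. For $g\in F^\w$ put
$$p_n(g):=\mathfrak m\{i:\text{the reduced word $g(i)$ ends with $a_n$ or $a_n^{-1}$}\}.$$
Since $\sum_np_n(g)\le1$, the number $k(g):=\max(\{0\}\cup\{n:p_n(g)\ge\frac12\})$ is well-defined. The function $\kappa(g):=(k(g),g(k(g)))$ is universally measurable and has countably many values.

We claim that $\kappa(gx_n)\ne\kappa(g)$ for all $g$ and $n$. For every $i$, one of the words $g(i)$ and $g(i)a_n$ ends with $a_n^{\pm1}$. So $p_n(g)+p_n(gx_n)\ge1$. If $k(g)=k(gx_n)=k$, it follows that $n\le k$, and then $(gx_n)(k)=g(k)a_n\ne g(k)$. This proves the claim.

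Code the pair $(\kappa(g),\kappa(g^{-1}))$ injectively by an integer $c(g)$. Then $c(gx_n)\ne c(g)\ne c(x_ng)$ for all $g$ and $n$. The graph $D\subset F^\w\times\IZ$ of $c$ is universally measurable, and its translates by the points of $\{e\}\times\IZ$ cover the group. The points $(x_n,0)$ avoid $DD^{-1}\cup D^{-1}D$.
\end{proof}

\section{Applying null-finite sets to subadditive functions}\label{s:sub}

A function $f:X\to\IR$ on a group is {\em subadditive} if $f(xy)\le f(x)+f(y)$ for all $x,y$, and {\em additive} if equality always holds. The next theorem extends Corollaries 9.2 and 9.3 of \cite{BJ} to non-Abelian groups.

\begin{theorem}
Let $X$ be a completely metrizable group. Let $B\subset X$ be a universally measurable set which is not Haar-null, or a uBP-set which is not Haar-meager. If a subadditive function $f:X\to\IR$ is upper bounded on $B$, then it is upper bounded on a neighborhood of $e$. If $f$ is moreover additive, then it is continuous.
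\end{theorem}

\begin{proof}
If the first assertion fails, then $f(x_n)\to\infty$ for some null-sequence $(x_n)_{n\in\w}$. For all $g,h\in X$ we get $f(gx_nh)\ge f(x_n)-f(g^{-1})-f(h^{-1})\to\infty$. So $B$ is null-finite, which contradicts Corollary~\ref{c:null} or Theorem~\ref{t:charM}.

If $f$ is additive and $f\le M$ on a symmetric neighborhood $U$ of $e$, then $|f|\le M/n$ on each neighborhood $V$ with $V^n\subset U$. So $f$ is continuous.
\end{proof}

\section{Remaining problems}\label{s:prob}

The proof of Theorem~\ref{t:Steinhaus} detects neighborhoods by sequences, so it needs metrizability.

\begin{problem}
Does Theorem~\ref{t:Steinhaus} hold in all \v Cech-complete groups?
\end{problem}

For sets which cover the group, we proved the optimality of the exponent only under the Continuum Hypothesis.

\begin{problem}
Is it consistent that $A^2$ is a neighborhood of $e$ for every symmetric universally measurable set $A$ which covers a Polish group by countably many left translates?
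\end{problem}

Finally, Theorem~\ref{t:ideal} treats one particular group.

\begin{problem}
Is $\sigma\NF_X\ne\HN_X\cap\HM_X$ for every non-discrete Polish group $X$?
\end{problem}

\end{document}
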